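\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\newcommand{\TV}{d_{\rm TV}}

\title{Spectral Conditions for Consistent Estimability of\\ Gaussian Random Fields on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what can be estimated consistently from one realization of a Gaussian random field with stationary increments on a bounded domain $D\subset\R^d$. We allow any family of spectral measures whose logarithmic ratios to a reference measure are smooth at high frequencies. The reference measure may be irregular and anisotropic. We prove that the field and a white noise model for the log-spectrum can be simulated from each other, up to equivalence of measures, at intensities arbitrarily close to the volume of $D$. Consequently every parameter has a critical volume, above which it is consistently estimable and below which it is not. In compact log-convex families, a continuous parameter is estimable exactly when it is microergodic. In general this fails: we give a planar family of pairwise orthogonal laws whose critical area is finite, positive and explicit.
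\end{abstract}

\section{Introduction}

Spatial and space-time data often consist of one realization of a Gaussian random field (GRF), observed densely in a bounded region. Before fitting a covariance model, one needs to know which of its parameters such data can determine. The usual approach compares the laws of the field two at a time. Two Gaussian measures are either equivalent or orthogonal, and no consistent estimator can separate equivalent ones. An estimable parameter must therefore be \emph{microergodic}: different values of it must give orthogonal laws (\cite{Stein99}, Section 6.2).

Much is known about this pairwise problem. Under regularity conditions, two stationary fields are equivalent on bounded sets if the relative difference of their spectral densities is square integrable at infinity \cite{IR,SY}. This was carried over to stationary increments by Stein \cite{Stein04}, van Zanten \cite{vZ} and, for anisotropic fields in every dimension, Safikhani and Xiao \cite{SX}. A converse under a sign condition is due to Krasnitskii; see the account in \cite{Ca}. The Mat\'ern family is classified in \cite{Zhang,Anderes,BK,Pillai}.

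As Safikhani and Xiao point out, however, equivalence is only a first step toward deciding estimability. An estimator has to separate uncountably many laws at once. Estimability has so far been established by constructing estimators for particular models \cite{Zhang,Anderes,LSW}. The most general results we know are those of Castruccio \cite{Ca,Cb}. For spectral densities with a power-law expansion at infinity, he identifies the microergodic parameters and obtains efficient estimators; see also Simas and Wallin \cite{SW}. These results rely on the expansion and exclude smoothness that depends on direction.

In this paper we treat whole families at once, parametric or not. Write the spectral measure at high frequencies as $F=e^{u}F_0$, with $u$ smooth up to a small remainder. We compare the field on $D$ with the model
\[
dY(\lambda)=u(\lambda)\,d\lambda+\sqrt{(2\pi)^d/v}\;\xi(d\lambda),
\]
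where $\xi$ is white noise on a half-space of frequencies. Theorem \ref{main} shows that the field can simulate this model when $v<|D|$, and that this model can simulate the field when $v>|D|$. The simulations do not use the unknown $F$, and they reproduce every law up to equivalence. The only assumption on $F_0$ is a polynomial lower bound. For two measures, the theorem gives square integrability as a necessary and sufficient condition for equivalence. For an arbitrary family, it reduces estimability to the same question for a Gaussian shift (Theorem \ref{critical}). Except at one critical volume, which we leave undecided, the answer depends on $D$ only through $|D|$. It does not depend on $F_0$ or on the dense sequence of sampling sites.

The closest earlier result of this type is by Golubev, Nussbaum and Zhou \cite{GNZ}. They proved that a long stationary time series is asymptotically equivalent, in Le Cam's sense, to white noise with the log-spectrum as drift. Our experiments are single infinite-dimensional ones, typically with mutually singular laws, so the errors must be summable over all frequencies. We achieve this by giving up an arbitrarily small fraction of the volume. Comparing experiments with the help of additional observations goes back to Le Cam; see \cite{LZ,GNZ}. We also use signed kernels, as in \cite{LBP}, and unbiased estimation of Taylor polynomials by sample splitting, as in \cite{KL}.

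Section \ref{prelim} introduces the two models and proves four lemmas. Section \ref{results} contains the comparison theorem and the criterion for estimability. In Section \ref{appl} we make the criterion explicit for log-convex families, and for an anisotropic family in which a microergodic direction is estimable only on large domains.

\section{Preliminary}\label{prelim}

A spectral measure is a symmetric measure $F$ on $\R^d\setminus\{0\}$ that integrates $\min(1,|\lambda|^2)$. It defines the centered GRF with stationary increments
\[
X(t)=\int\big(e^{\ii\langle t,\lambda\rangle}-1\big)\,Z(d\lambda),
\]
where $Z$ is a Hermitian Gaussian random measure with control measure $F$. A stationary field takes this form once its value at the origin is subtracted.

Throughout, $D$ is a nonempty bounded open set with $|\partial D|=0$, and $t_1,t_2,\dots$ are distinct nonzero points of $D$ that are dense in $D$. We write $P_F$ for the law of $(X(t_i))_{i\ge1}$. Equivalence of measures is denoted by $\sim$, and total variation distance by $\TV$.

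We fix a reference spectral measure $F_0$, which may have a singular part, satisfying the lower bound used in \cite{SX}:
\begin{itemize}
\item[(C1)] For some $c,\eta>0$ and $k\ge1$, $F_0(d\lambda)\ge c|\lambda|^{-\eta}d\lambda$ on $\{|\lambda|>k\}$.
\end{itemize}
We also fix $\rho\in(0,1]$ and constants $A$ and $A_\alpha$. Let $\mathcal S$ be the class of spectral measures $F$ with the following two properties.
\begin{itemize}
\item[(S1)] On $\{|\lambda|>k\}$ we have $dF=e^{u_F}dF_0$ with $u_F=s+r$, where $s$ and $r$ are even, $s$ is smooth, $r$ is Borel, and
\[
|s|\le A\log(2+|\lambda|),\qquad |\partial^\alpha s|\le A_\alpha|\lambda|^{-\rho|\alpha|}\ \ (|\alpha|\ge1),\qquad |r|\le A|\lambda|^{-d/2-\rho}.
\]
\item[(S2)] $\int\min(|\lambda|^2,|\lambda|^\rho)\,F(d\lambda)\le A$.
\end{itemize}
For instance, the Mat\'ern family with variance, range and smoothness in a compact set lies in such a class. By (S2),
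\begin{equation}\label{vario}
\E|X(t)-X(t')|^2\le C\big(|t-t'|^\rho+|t-t'|^2\big)
\end{equation}
uniformly on $\mathcal S$. Hence $X$ has a continuous version, and the values $X(t_i)$ determine it on $D$.

Let $\Omega=\{\lambda:\lambda_1>0,\ |\lambda|>k\}$ and $\Omega_R=\Omega\cap\{|\lambda|<R\}$. For $v>0$, the \emph{white noise model of intensity $v$} is
\begin{equation}\label{wn}
dY(\lambda)=u_F(\lambda)\,d\lambda+\sqrt{(2\pi)^d/v}\;\xi(d\lambda),\qquad\lambda\in\Omega,
\end{equation}
where $\xi$ is standard real white noise. Its law is denoted by $W_F^v$. One can always lower the intensity by adding independent noise.

\begin{definition}
Let $\mathcal F\subset\mathcal S$ and $\tau:\mathcal F\to\R$. The parameter $\tau$ is \emph{estimable on $D$} if there are measurable functions of $(X(t_1),\dots,X(t_n))$ that converge to $\tau(F)$ in $P_F$-probability for every $F\in\mathcal F$. It is \emph{estimable at intensity $v$} if there are measurable functions of $Y|_{\Omega_n}$ that converge to $\tau(F)$ in $W^v_F$-probability for every $F\in\mathcal F$. It is \emph{microergodic} if $\tau(F)\ne\tau(F')$ implies $P_F\perp P_{F'}$.
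\end{definition}

Randomized estimators may be allowed, since the conditional median of a consistent randomized estimator is consistent.

We use three standard facts. Markov kernels preserve equivalence and do not increase $\TV$. If a symmetric matrix $\Delta$ has norm at most $1/2$, then the Hellinger and total variation distances between $N(0,I)$ and $N(0,I+\Delta)$ are at most $C\|\Delta\|_{\rm HS}$. Finally, by Kakutani's theorem \cite{Kak}, two product measures with equivalent factors are equivalent if the squared Hellinger distances between the factors are summable. In particular, this holds if the total variation distances are summable.

The first two lemmas allow us to discard small smooth errors.

\begin{lemma}\label{shift}
Let $G$ be a centered Gaussian sequence with Cameron--Martin space $H$. Let $(V,e)$ be independent of $G$, with $e\in H$ almost surely. Then the laws of $V+e+G$ and $V+G$ are equivalent, and their total variation distance is at most $\E\min(1,\|e\|_H)$.
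\end{lemma}

\begin{proof}
Condition on $(V,e)$ and apply the Cameron--Martin theorem.
\end{proof}

\begin{lemma}\label{CM}
Suppose that $F'(d\lambda)\ge c'|\lambda|^{-\eta'}d\lambda$ on $\{|\lambda|>k'\}$, and let $2\sigma>\max(\eta',d)$. For every $\phi$ in the Sobolev space $H^\sigma(\R^d)$, the sequence $(\phi(t_i)-\phi(0))_i$ belongs to the Cameron--Martin space of $P_{F'}$, with norm at most $C\|\phi\|_{H^\sigma}$. The constant depends only on $c',\eta',k',\sigma$ and $D$.
\end{lemma}

\begin{proof}
Let $g(\lambda)=\sum a_i(e^{\ii\langle t_i,\lambda\rangle}-1)$ be a finite sum with real coefficients, and let $f=|\lambda|^{-2\sigma}1_{\{|\lambda|>k'\}}$. By a lemma of Xiao \cite{Xiao}, stated as Lemma 2.1 in \cite{SX}, we have $\sup_{|\lambda|\le k'}|g|\le C\|g\|_{L^2(f)}$, with $C$ independent of $g$. Therefore
\[
\int|g|^2(1+|\lambda|)^{-2\sigma}d\lambda\le C\int|g|^2dF'=C\operatorname{Var}\Big(\sum a_iX(t_i)\Big).
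\]
By Fourier inversion and the Cauchy--Schwarz inequality, $|\sum a_i(\phi(t_i)-\phi(0))|$ is at most $C\|\phi\|_{H^\sigma}$ times the standard deviation of $\sum a_iX(t_i)$. This is the assertion.
\end{proof}

The next lemma shows that a slight loss of precision lets us pass between a normal variable and the logarithm of a sample variance, with an error smaller than any power.

\begin{lemma}\label{gamma}
Let $\Gamma_n$ have the gamma law with shape $n$ and scale one, and let $\mu_n$ be the law of $\sqrt n\log(\Gamma_n/n)$. For $\varepsilon\in(0,1)$ and $q\in\mathbb N$, there are probability measures $\nu_n^\pm$ such that
\[
\TV\big(N(0,1-\varepsilon)*\nu_n^-,\ \mu_n\big)+\TV\big(\mu_n*\nu_n^+,\ N(0,1+\varepsilon)\big)\le Cn^{-q}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the density of $N(0,t)$. The density of $\mu_n$ is proportional to
\[
\exp\big\{-n(e^{x/\sqrt n}-1-x/\sqrt n)\big\}=e^{-x^2/2}\exp\Big\{-\sum_{j\ge3}\frac{x^j}{j!\,n^{j/2-1}}\Big\}.
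\]
By log-concavity, its mass outside $|x|\le n^{1/12}$ is $O(n^{-q})$. Inside this interval the sum is $O(n^{-1/4})$. Expand the sum and the exponential to a sufficiently high fixed order, and normalize. Up to $O(n^{-q})$ in $L^1$, the density becomes $(1+\pi_n)\varphi_1$, where $\pi_n$ is a polynomial of bounded degree with coefficients $O(n^{-1/2})$ and $\int\pi_n\varphi_1=0$. Expanding $\pi_n$ in Hermite polynomials, we write this as $(1+\mathcal D)\varphi_1$. Here $\mathcal D$ is a differential operator of bounded order, with constant coefficients $O(n^{-1/2})$ and no term of order zero.

Put $g^-=(1+\mathcal D)\varphi_\varepsilon$ and $g^+=\sum_{j<2q}(-\mathcal D)^j\varphi_\varepsilon$. Then
\[
\varphi_{1-\varepsilon}*g^-=(1+\mathcal D)\varphi_1,\qquad
\big((1+\mathcal D)\varphi_1\big)*g^+=\varphi_{1+\varepsilon}-\mathcal D^{2q}\varphi_{1+\varepsilon},
\]
and the last term is $O(n^{-q})$ in $L^1$. Each $g^\pm$ has integral one, and $g^\pm/\varphi_\varepsilon-1$ is a polynomial of bounded degree with coefficients $O(n^{-1/2})$. So $g^\pm$ can be negative only where $|x|$ exceeds a positive power of $n$, and its negative part has mass $O(n^{-q})$. Take $\nu_n^\pm$ to be the normalized positive parts.
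\end{proof}

Our last lemma says that a Gaussian vector can be generated without knowing its mean, provided the mean depends only weakly on a parameter for which we have unbiased estimators.

\begin{lemma}\label{oracle}
Let $\mathcal P$ be a finite-dimensional real normed space, and let $O$ be an open subset of its complexification. Let $\Phi:O\to\mathbb C^m$ be holomorphic and real at real points. For each $N\ge1$ there is a Markov kernel from $\mathcal P^{N+1}$ to $\R^m$, depending only on $\Phi$ and $N$, whose outputs have densities and which has the following property.

Let $w\in\mathcal P$ and $b\ge1$. Suppose that the ball $\{\|z-w\|<3b\}$ lies in $O$ and that $|\Phi(z)-\Phi(w)|\le1$ on it. Let $w_0,\dots,w_N$ be independent, with $\E w_i=w$ and $\E\|w_i-w\|^j\le a_j$ for all $j$. Then the output of the kernel at $(w_0,\dots,w_N)$ is within $Cb^{-N}$ of $N(\Phi(w),I_m)$ in total variation. The constant depends only on $N$ and $(a_j)$.
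\end{lemma}

\begin{proof}
If $w_0\notin O$, output a standard Gaussian vector. Otherwise let $g$ be the density of $N(\Phi(w_0),I_m)$. With $h=\Phi(z)-\Phi(w_0)$, define
\[
\Lambda(z)(y)=\exp\Big\{\sum_l h_l\big(y_l-\Phi_l(w_0)\big)-\frac12\sum_lh_l^2\Big\}.
\]
Then $\int\Lambda(z)g=1$ for all $z\in O$, and $\Lambda(w)g$ is the target density. Put
\[
\widehat\Lambda=1+\sum_{j=1}^N\frac1{j!}D^j\Lambda(w_0)[w_1-w_0,\dots,w_j-w_0].
\]
We have $\int\widehat\Lambda g=1$. The kernel samples from the normalized positive part of $\widehat\Lambda g$, which differs from $\widehat\Lambda g$ in $L^1$ by at most $2\int\widehat\Lambda_-g$.

Outside an event of probability $Cb^{-N}$ we have $\|w_0-w\|\le b$; condition on such a $w_0$. For $\|z-w_0\|<2b$ we then have $|h|\le2$. Hence $\|\Lambda(z)\|_{L^N(g)}\le C$, with $C$ independent of $m$. Cauchy's formula gives
\begin{equation}\label{cauchy}
\big\|D^j\Lambda(w_0)[z_1,\dots,z_j]\big\|_{L^N(g)}\le Cb^{-j}\prod_{i\le j}\|z_i\|,\qquad j\le N.
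\end{equation}
By independence and unbiasedness, $\E(\widehat\Lambda\mid w_0)$ is the Taylor polynomial of $\Lambda$ about $w_0$, evaluated at $w$. By Cauchy's formula again, it differs from $\Lambda(w)$ in $L^1(g)$ by at most $C(\|w-w_0\|/b)^{N+1}$. Finally, $\widehat\Lambda_-\le|\widehat\Lambda-1|^N$, so \eqref{cauchy} gives
\[
\int\widehat\Lambda_-g\le Cb^{-N}\Big(\sum_{j=1}^N\prod_{i=1}^j\|w_i-w_0\|\Big)^N.
\]
Taking expectations in the last two bounds proves the lemma.
\end{proof}

\section{Main Results}\label{results}

We first compare the two models on one block of frequencies, rescaled to the unit cube. Let $M$ be a large integer, let $c_1M^d\le n\le c_2M^d$, and put $m=nM^d$. Divide $[0,1]^d$ into $M^d$ equal cubes, with centers $x_j$.

A \emph{system} of order $2n$ is a family of linear maps $T_j$ from bounded Borel functions on $[-1,2]^d$ to real symmetric $2n\times2n$ matrices, with two properties. First, $T_j(1)=I$. Second, $T_j(z)$ is positive semidefinite whenever $z\ge0$ on the cube with center $x_j$ and side $2/M$. The \emph{scalar system} is $T_j(z)=z(x_j)I$.

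Let $s$ be an unknown smooth function on $[-1,2]^d$ satisfying
\begin{equation}\label{flat}
|\partial^\alpha s|\le A'_\alpha M^{-2d|\alpha|},\qquad|\alpha|\ge1.
\end{equation}
No bound on $s(0)$ is assumed. In the experiment $\mathcal U$ we observe independent vectors $U_j$ with laws $N(0,T_j(e^s))$, for a known system. In the experiment $\mathcal Y_a$ we observe $s(x)\,dx+(am)^{-1/2}\xi(dx)$ on $[0,1]^d$.

\begin{proposition}\label{block}
Let $q\in\mathbb N$ and let $M$ be large. If $a<1$, there is a Markov kernel taking $\mathcal U$ to $\mathcal Y_a$ with total variation error at most $CM^{-q}$. If $a>1$, there is such a kernel taking $\mathcal Y_a$ to $\mathcal U$. In both cases the output law is equivalent to the target law. The constant $C$ and the lower bound on $M$ depend only on $d,q,a,c_1,c_2$ and $(A'_\alpha)$.
\end{proposition}

\begin{proof}
Call an error negligible if it is $O(M^{-q})$. Let $N=4q$. Let $\mathcal P$ be the space of polynomials of degree at most $N$, with the supremum norm on $[-1,2]^d$. Let $p,w\in\mathcal P$ be the Taylor polynomials of $s$ and $e^s$ at $0$. By \eqref{flat},
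\[
|s-p|+|we^{-s}-1|\le CM^{-2d(N+1)},\qquad\|w-w(0)\|\le Cw(0)/m.
\]
Since $m\asymp M^{2d}$, we may interchange $s$ with $p$, and $e^s$ with $w$, at negligible cost. The gradient of $z\in\mathcal P$ is bounded by $C\|z\|$. So for every system, extended complex-linearly,
\begin{equation}\label{local}
\|T_j(z)\|\le2\|z\|,\qquad T_j(z)=z(x_j)I+O(\|z\|/M).
\end{equation}

\emph{Step 1: unbiased estimation of $w$.}
Let $J'$ be the set of $j$ for which $x_j$ lies in a slab of $[0,1]^d$ of fixed positive width. Suppose we observe independent $U_j$ with laws $N(0,T_j(w))$, $j\in J'$, for a system of order $2n'$ with $n'\asymp n$. The variable $|U_j|^2/(2n')$ has mean $L_j(w)=\operatorname{tr}T_j(w)/(2n')$ and variance $O(w(0)^2/n)$. By \eqref{local} and the equivalence of norms on $\mathcal P$,
\[
\sum_{j\in J'}L_j(z)^2\ge cM^d\|z\|^2,\qquad z\in\mathcal P.
\]
So the least squares estimator $\widehat w$ is unbiased, with mean squared error $O(w(0)^2/m)$. It is a quadratic polynomial in Gaussian variables, so hypercontractivity gives
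\begin{equation}\label{moments}
\E\|\widehat w-w\|^l\le C_l\big(w(0)/\sqrt m\big)^l\qquad\text{for all }l.
\end{equation}

\emph{Step 2: changing the system.}
Suppose we have independent $U_j$ with laws $N(0,T_j(w))$, for $j$ in some set $J$. Suppose we also have $N+2$ unbiased estimators satisfying \eqref{moments}, independent of each other and of the $U_j$. Let $T'$ be another system of the same order. We show how to generate independent vectors with laws $N(0,T_j'(w))$, $j\in J$, with negligible error.

Let $c_0$ be the value of the first estimator at $0$, and let $b=M^{1/4}$. (If $c_0\le0$, output standard Gaussian vectors.) Outside an event of negligible probability,
\begin{equation}\label{good}
\|w/c_0-1\|\le b/\sqrt m,\qquad\sum_{j\in J}|U_j|^2\le8c_0m.
\end{equation}
For complex polynomials $z=c_0(1+h)$ with $\|h\|<1/8$, use the binomial series to define
\[
\Psi_j(z)=\big(T_j'(z)/c_0-M^{-1}I\big)^{1/2}\big(T_j(z)/c_0\big)^{-1/2}.
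\]
By \eqref{local},
\[
\Psi_j(z)=\Big(1-\frac{M^{-1}}{1+h(x_j)}\Big)^{1/2}I+O\Big(\frac{\|h\|}M\Big)
=\big(1-M^{-1}\big)^{1/2}I+O\Big(\frac{\|h\|}M\Big).
\]
Put $\Phi(z)=(M/c_0)^{1/2}(\Psi_j(z)U_j)_{j\in J}$. On the event \eqref{good},
\[
|\Phi(z)-\Phi(c_0)|\le C(m/M)^{1/2}\|h\|.
\]
Now give $\mathcal P$ the norm $\sqrt m\,\|\cdot\|/c_0$. On the ball of radius $3b$ about $w$ we have $\|h\|\le4b/\sqrt m$. The oscillation of $\Phi$ there is therefore at most $CbM^{-1/2}\le1$.

Condition on $c_0$ and the $U_j$, and apply Lemma \ref{oracle} to the other $N+1$ estimators. With error $O(b^{-N})=O(M^{-q})$, we obtain $\Phi(w)$ plus an independent standard Gaussian vector $(G_j)$. Rescaling gives the vectors
\[
\Psi_j(w)U_j+(c_0/M)^{1/2}G_j.
\]
Given $c_0$, they are independent centered Gaussian vectors with covariances
\[
\big(T_j'(w)-c_0M^{-1}I\big)+c_0M^{-1}I=T_j'(w).
\]

\emph{Step 3: the two kernels.}
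Let $V_j$ have law $N(0,e^{p(x_j)}I_{2n})$. Its direction is uniform and independent of its length, and $\sqrt n\{\log(|V_j|^2/2n)-p(x_j)\}$ has law $\mu_n$. By Lemma \ref{gamma}, we can turn the $V_j$ into independent observations $N(p(x_j),(1+\varepsilon)/n)$. We can also generate the $V_j$ from independent observations $N(p(x_j),(1-\varepsilon)/n)$. In both cases the total error is negligible.

These normal observations are linear Gaussian models for $p\in\mathcal P$, and so is $\mathcal Y_a$. Such a model can be simulated exactly from another one with a strictly larger information form: add Gaussian noise to the least squares estimator, and generate the ancillary part independently. The information form of $\mathcal Y_a$ is $z\mapsto am\int_{[0,1]^d}z^2$.

Let $a<1$. Set aside $N+2$ disjoint slabs of total width $\varepsilon$, and obtain one estimator from each by Step 1. Let $J$ be the set of remaining indices. Use Step 2 to pass to the scalar system on $J$, and then pass to normal observations. Their information form is
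\[
\frac n{1+\varepsilon}\sum_{j\in J}z(x_j)^2\ge m\Big(1-C\varepsilon-\frac CM\Big)\int_{[0,1]^d}z^2,
\]
where $C$ depends only on $N$ and $d$. For small $\varepsilon$ and large $M$, this exceeds the information form of $\mathcal Y_a$.

Let $a>1$. Put $n'=\lceil\varepsilon n/(N+2)\rceil$ and $n^+=n+(N+2)n'$. For small $\varepsilon$ and large $M$, the information form of $\mathcal Y_a$ exceeds $(1-\varepsilon)^{-1}n^+\sum_jz(x_j)^2$. So we can generate the scalar experiment of order $2n^+$. Split the coordinates of each vector into one group of size $2n$ and $N+2$ groups of size $2n'$. Apply Step 1 to the small groups, and then Step 2 to the large one.

In both cases the output is absolutely continuous with respect to the target. Mixing it, with weight $M^{-q}$, with the target law for $s=0$ makes it equivalent to the target.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
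Suppose that $F_0$ satisfies (C1). Let $0<v_-<|D|<v_+$ and $q\ge1$. For every $F_*\in\mathcal S$ and $R\ge1$ there are Markov kernels $\mathsf K$ and $\mathsf L$ with the following properties.
\begin{itemize}
\item[(i)] For every $F\in\mathcal S$,
\[
\mathsf KP_F\sim W_F^{v_-}\qquad\text{and}\qquad\mathsf LW_F^{v_+}\sim P_F.
\]
\item[(ii)] If $F\in\mathcal S$ agrees with $F_*$ on $\{|\lambda|\le R\}$, then
\[
\TV\big(\mathsf KP_F,W_F^{v_-}\big)+\TV\big(\mathsf LW_F^{v_+},P_F\big)\le CR^{-\rho}.
\]
If in addition $r=0$ in (S1), the bound is $CR^{-q}$. The constant $C$ does not depend on $R$, $F$ or $F_*$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: blocks and cells.}
Let $\kappa=\rho/(2d+2)$. On the shell $\{2^i\le|\lambda|_\infty<2^{i+1}\}$, $i\ge0$, put $\ell=2^{\lfloor\kappa i\rfloor}$. Tile the shell by dyadic cubes of side $\ell^2$, called blocks. Tile each block by cubes $Q$ of side $\ell$, called cells, with centers $\lambda_Q$. Tile $[-1,1]^d$ by unit cells.

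Let $i_0$ be the largest integer with $2^{i_0+1}\sqrt d\le R$. If this is smaller than a large fixed constant, let $i_0$ be that constant instead; in this case (ii) is trivial. Call a block or cell \emph{high} if it lies in $\{\lambda_1\ge0\}$ and in a shell with $i\ge i_0$. Since $\ell\asymp|\lambda_Q|^\kappa$,
\begin{equation}\label{sum}
\sum_{Q\text{ high}}\ell^{-j}\le CR^{-2q}\qquad\text{for all sufficiently large }j.
\end{equation}

Suppose that each high cell carries functions $\psi_{Q,1},\dots,\psi_{Q,n}$ that are orthonormal in $L^2(F_0)$ and vanish outside the concentric cube of side $2\ell$. Suppose that $n$ depends only on $\ell$ and that $(2\pi)^dn/\ell^d\to v_0\in(0,\infty)$. By the \emph{ideal vectors} we mean independent circular complex Gaussian vectors $U_Q$ with covariance matrices
\[
\Big(\int\psi_{Q,l}\,\overline{\psi_{Q,l'}}\,e^{u_F}\,dF_0\Big)_{l,l'\le n}.
\]

Assume first that $r=0$. Rescale a block to the unit cube and replace $U_Q$ by $\sqrt2(\operatorname{Re}U_Q,\operatorname{Im}U_Q)$. The ideal vectors of the block then form an experiment $\mathcal U$ with $M=\ell$. Condition \eqref{flat} holds because $\ell^2|\lambda|^{-\rho}\le C\ell^{-2d}$. The model \eqref{wn} on the block becomes $\mathcal Y_a$ with $a=v\ell^d/((2\pi)^dn)$, which tends to $v/v_0$.

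Apply Proposition \ref{block} independently on each high block, with an exponent large enough for \eqref{sum}. We use a fixed value of $a$ between $v/v_0$ and $1$, and add noise to adjust the intensity. Together with Kakutani's theorem, this gives the following statement.
\begin{itemize}
\item[($*$)] If $v<v_0$, the ideal vectors can be transformed, block by block, into the model \eqref{wn} on the high blocks. If $v>v_0$, the reverse transformation is possible. In both cases the output law is equivalent to the target law and within $CR^{-q}$ of it.
\end{itemize}
A remainder $r$ changes the covariance of $U_Q$ by a relative amount $O(|\lambda_Q|^{-d/2-\rho})$. The squared Hellinger distances that it causes therefore sum to at most
\[
C\sum_{Q\text{ high}}\ell^d|\lambda_Q|^{-d-2\rho}\le CR^{-2\rho}.
\]
The same bound holds in the white noise model. So ($*$) holds for all $F\in\mathcal S$, with $R^{-\rho}$ in place of $R^{-q}$. It remains to connect the field with ideal vectors.

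\emph{Step 2: the kernel $\mathsf K$.}
Choose a finite union of closed cubes $D'\subset D$ and $\varepsilon\in(0,1)$ such that $v_0=(1-\varepsilon)^d|D'|>v_-$. Choose a real $\psi\in C_c^\infty((-\frac12,\frac12)^d)$ with
\[
\sum_{j\in\mathbb Z^d}\psi(x+(1-\varepsilon)j)^2=(1-\varepsilon)^{-d}.
\]
For each high cell, the functions
\[
\phi_{Q,t}(\lambda)=\ell^{-d/2}\psi\Big(\frac{\lambda-\lambda_Q}\ell\Big)e^{\ii\langle t,\lambda\rangle},
\qquad t\in D'\cap\frac{2\pi}{(1-\varepsilon)\ell}\mathbb Z^d,
\]
are orthonormal in $L^2(d\lambda)$. Their number $n$ satisfies $(2\pi)^dn/\ell^d\to v_0$. By (C1), their Gram matrix in $L^2(F_0)$ is at least $c|\lambda_Q|^{-\eta}I$. We can therefore orthonormalize them in $L^2(F_0)$ by a matrix whose norm is polynomial in $\ell$. Call the resulting functions $\psi_{Q,l}$. Different cells give disjoint supports inside $\{\lambda_1>0\}$. Hence the vectors $U_Q=(\int\psi_{Q,l}\,dZ)_l$ are ideal.

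Write $\phi_{Q,t}(\lambda)=\int\check\phi_{Q,t}(y)e^{\ii\langle y,\lambda\rangle}dy$. For every $j$,
\[
|\check\phi_{Q,t}(y)|\le C_j\ell^{d/2}(1+\ell|y-t|)^{-j}.
\]
Since $\phi_{Q,t}(0)=0$, we have $\int\phi_{Q,t}\,dZ=\int\check\phi_{Q,t}(y)X(y)\,dy$. Restricting these integrals to $D$ gives observable vectors $U_Q+e_Q$. By \eqref{vario}, and because $D'$ is at positive distance from the complement of $D$, we have $\E|e_Q|=O(\ell^{-j})$ for every $j$.

Add independent vectors $\zeta_Q$, each equal to $\ell^{-j_0}$ times a standard complex Gaussian vector. The covariance of $U_Q$ is at least $c|\lambda_Q|^{-A}I$. By \eqref{sum}, for a large fixed $j_0$, both
\[
\sum_Q\ell^{j_0}\,\E|e_Q|\qquad\text{and}\qquad\sum_Q|\lambda_Q|^{A/2}\,\E|\zeta_Q|
\]
are at most $CR^{-q}$. Apply Lemma \ref{shift} first with $G=(\zeta_Q)$ and then with $G=(U_Q)$. It shows that the law of $(U_Q+e_Q+\zeta_Q)_Q$ is equivalent to that of $(U_Q)_Q$ and within $CR^{-q}$ of it.

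The kernel $\mathsf K$ applies ($*$) to these observable vectors. On the remaining bounded part of $\Omega$ it generates \eqref{wn} independently, with drift $u_{F_*}$. On that part the law is always equivalent to the correct one, and it is the correct one in case (ii). This proves both claims about $\mathsf K$.

\emph{Step 3: the kernel $\mathsf L$.}
Choose a finite union of cubes $D''$ whose interior contains $\overline D\cup\{0\}$, and $\varepsilon\in(0,1)$, such that $v_0=(1+\varepsilon)^d|D''|<v_+$. Let $\vartheta$ be smooth, compactly supported in the interior of $D''$, and equal to one on $\overline D\cup\{0\}$.

Let $Q^+$ be the cube concentric with $Q$ of side $(1+\varepsilon)\ell$. The sides of adjacent cells differ by a factor of at most two. So there are real smooth functions $\chi_Q$, supported in the interior of $Q^+$ and indexed by all cells of $\R^d$, with
\[
\sum_Q\chi_Q^2=1,\qquad\chi_{-Q}(\lambda)=\chi_Q(-\lambda),\qquad|\partial^\alpha\chi_Q|\le C_\alpha\ell^{-|\alpha|}.
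\]
Put $\chi=\sum_{Q\text{ high}}(\chi_Q^2+\chi_{-Q}^2)$. Then $\chi=1$ outside $\{|\lambda|_\infty\le2^{i_0+1}\}$.

For high $Q$, let $Z_Q$ be independent circular complex Gaussian random measures with control measure $F$. Put
\[
X_Q(t)=2\operatorname{Re}\int e^{\ii\langle t,\lambda\rangle}\chi_Q(\lambda)\,Z_Q(d\lambda).
\]
This is a stationary field with spectral measure $(\chi_Q^2+\chi_{-Q}^2)F$. Hence $\sum_Q(X_Q-X_Q(0))$ has law $P_{\chi F}$. Expand $e^{\ii\langle t,\cdot\rangle}\chi_Q$ in its uniformly convergent Fourier series on $Q^+$. This gives
\begin{equation}\label{sampling}
X_Q(t)=2\operatorname{Re}\sum_yc_Q(t-y)S_{Q,y},\qquad S_{Q,y}=\int_{Q^+}e^{\ii\langle y,\lambda\rangle}Z_Q(d\lambda),
\end{equation}
where $y$ runs over $\frac{2\pi}{(1+\varepsilon)\ell}\mathbb Z^d$ and $c_Q(t)=|Q^+|^{-1}\int\chi_Q(\lambda)e^{\ii\langle t,\lambda\rangle}d\lambda$. We have $\E|S_{Q,y}|^2\le A$ by (S2), and
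\[
|\partial^\alpha c_Q(t)|\le C_{\alpha,j}|\lambda_Q|^{|\alpha|}(1+\ell|t|)^{-j}.
\]
Let $\widetilde X_Q$ be the sum \eqref{sampling} restricted to $y\in D''$. These bounds give
\begin{equation}\label{trunc}
\E\|\vartheta(\widetilde X_Q-X_Q)\|_{H^\sigma}=O(\ell^{-j})\qquad\text{for all }j\text{ and }\sigma.
\end{equation}

By (C1), the functions $1_{Q^+}e^{\ii\langle y,\cdot\rangle}$ with $y\in D''$ are linearly independent in $L^2(F_0)$. Orthonormalizing them shows that $(S_{Q,y})_{y\in D''}$ is a known linear function of an ideal vector, with $(2\pi)^dn/\ell^d\to v_0$. The kernel $\mathsf L$ simulates these ideal vectors by ($*$), forms the $\widetilde X_Q$ from them, and outputs
\begin{equation}\label{output}
\sum_{Q\text{ high}}\big(\widetilde X_Q-\widetilde X_Q(0)\big)+X_*+\zeta.
\end{equation}
Here $X_*$ and $\zeta$ are generated independently. The field $X_*$ has law $P_{(1-\chi)F_*}$. The field $\zeta$ equals $R^{-q}(\zeta_0-\zeta_0(0))$, where $\zeta_0$ is stationary with spectral density $(1+|\lambda|)^{-\eta_1}$. We fix $\sigma_0>\max(\eta+A,d)/2$ and take $\eta_1$ so large that $\E\|\vartheta\zeta_0\|_{H^{\sigma_0}}<\infty$.

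By ($*$), it suffices to study \eqref{output} when the inputs are exactly ideal. In that case the series converges almost surely at each $t_i$. By equivalence, it then also converges for the simulated inputs.

Apply Lemma \ref{shift} with $G=\zeta$. By Lemma \ref{CM}, \eqref{trunc} and \eqref{sum}, replacing every $\widetilde X_Q$ by $X_Q$ preserves the equivalence class and changes the law by at most $CR^q\cdot R^{-2q}$. What remains is $\zeta$ plus an independent field with spectral measure
\[
F'=\chi F+(1-\chi)F_*.
\]
On $\{|\lambda|>k\}$ we have $F'(d\lambda)\ge c|\lambda|^{-\eta-A}d\lambda$, uniformly in $R$, $F$ and $F_*$. Lemmas \ref{shift} and \ref{CM} therefore let us remove $\zeta$, again preserving the equivalence class and at a cost of $CR^{-q}$.

In case (ii) we have $F'=F$. In general, fields with the compactly supported spectral measures $(1-\chi)F$ and $(1-\chi)F_*$ have smooth paths. Multiplying these paths by $\vartheta$ and using the same two lemmas gives $P_{F'}\sim P_{\chi F}\sim P_F$. This proves both claims about $\mathsf L$.
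\end{proof}

Part (ii) bounds two Le Cam deficiencies. For a family that is known at low frequencies, the optimal risk of any decision problem with bounded loss thus lies, up to the stated error, between the optimal risks in the two white noise models. Part (i), applied to two measures, gives the following.

\begin{corollary}\label{pair}
Let $F,F'\in\mathcal S$. Then $P_F\sim P_{F'}$ if and only if $\int_\Omega(u_F-u_{F'})^2d\lambda<\infty$. Otherwise $P_F\perp P_{F'}$.
\end{corollary}

\begin{proof}
By the Cameron--Martin theorem, the integral is finite if and only if $W_F^v\sim W_{F'}^v$, whatever the value of $v$. Apply $\mathsf L$ for sufficiency and $\mathsf K$ for necessity. The last statement is the Feldman--H\'ajek dichotomy.
\end{proof}

For ratios satisfying (S1), this removes the entire-function hypothesis from Theorem 3.6 of \cite{SX} and adds the converse. That theorem, on the other hand, allows rougher ratios.

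\begin{remark}
The decay of the derivatives in (S1) cannot be weakened to boundedness, as a known example shows (see Remark 1 in \cite{Ca}). Let $F_0$ come from a compactly supported covariance function. Multiplying $F_0$ by $1+\frac12\cos\langle t,\lambda\rangle$, with $|t|$ large, does not change the law on $D$. Yet the logarithm of this factor has bounded derivatives and is not square integrable.
\end{remark}

We now turn from pairs to arbitrary families. For $\tau:\mathcal F\to\R$, define the \emph{critical volume}
\[
v_c(\tau)=\inf\{v>0:\ \tau\text{ is estimable at intensity }v\}\in[0,\infty].
\]
Its definition involves only the functions $u_F$ and the values $\tau(F)$.

\begin{thm}\label{critical}
Suppose that $F_0$ satisfies (C1). Let $\mathcal F$ be any subset of $\mathcal S$ and let $\tau:\mathcal F\to\R$ be any parameter. Then $\tau$ is estimable on $D$ if $|D|>v_c(\tau)$, and it is not estimable on $D$ if $|D|<v_c(\tau)$.
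\end{thm}

\begin{proof}
We use the kernels of Theorem \ref{main} with $R=1$ and any $F_*\in\mathcal S$. Convergence in probability is preserved when a law is replaced by an equivalent one. So a consistent sequence of estimators $\widehat\tau_n$ in one model remains consistent when it is fed data simulated from the other. We only have to check that each $\widehat\tau_n$ can be computed, up to a small error, from a finite part of the data.

Suppose that $\tau$ is estimable at an intensity $v_-<|D|$. The output of $\mathsf K$ on $\Omega_n$ depends on $X$ only through finitely many integrals over $D$, to which nondegenerate Gaussian noise is added. In these integrals, replace $X(y)$ by the value of $X$ at the nearest of $t_1,\dots,t_m$. By \eqref{vario}, the error tends to zero in $L^1$ as $m\to\infty$, uniformly on $\mathcal S$. By Lemma \ref{shift}, there is $m(n)$ such that for $m\ge m(n)$ the law of the output changes by at most $1/n$, for all $F$. Given $m$ observations, use $\widehat\tau_n$ with the largest $n\le m$ such that $m(n)\le m$. This estimator is consistent. Hence $\tau$ is estimable on $D$ whenever $|D|>v_c(\tau)$.

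Now suppose that $\tau$ is estimable on $D$, and let $v_+>|D|$. In \eqref{output}, omit the cells in the shells of index $i$ and above. As $i\to\infty$, the joint law of the omitted simulated vectors approaches that of the ideal ones in total variation, uniformly on $\mathcal S$, by the estimates proving ($*$). For ideal vectors, the omitted sum at $t_1,\dots,t_n$ tends to zero in $L^1$, uniformly on $\mathcal S$, by (S2) and \eqref{trunc}. The Gaussian vector $(\zeta(t_1),\dots,\zeta(t_n))$ is nondegenerate. By Lemma \ref{shift}, there is $i(n)$ such that the omission changes the law of the first $n$ outputs by at most $1/n$, for all $F$. The truncated output uses $Y$ only on a bounded set. Choosing $n$ as before, we see that $\tau$ is estimable at intensity $v_+$. Hence $v_c(\tau)\le|D|$.
\end{proof}

\section{Application}\label{appl}

Theorem \ref{critical} reduces estimability to a problem about Gaussian shifts. We solve that problem in two settings. In the first, the pairwise condition turns out to be sufficient. The proof uses the classical linear test between two convex sets; see \cite{GJN}.

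\begin{thm}\label{convex}
Let $\mathcal F\subset\mathcal S$. Suppose that $\mathcal C=\{u_F:F\in\mathcal F\}$ is convex, and compact for the topology of convergence in every $L^2(\Omega_R)$. Let $\tau(F)=g(u_F)$, with $g$ continuous on $\mathcal C$. The following are equivalent:
\begin{itemize}
\item[(a)] $\tau$ is estimable on $D$;
\item[(b)] $\tau$ is microergodic;
\item[(c)] $\int_\Omega(u-u')^2d\lambda=\infty$ whenever $u,u'\in\mathcal C$ and $g(u)\ne g(u')$.
\end{itemize}
\end{thm}

\begin{proof}
Equivalent laws give the same limits in probability, so (a) implies (b). By Corollary \ref{pair}, (b) implies (c). We assume (c) and show that $v_c(\tau)=0$.

Fix $v>0$ and $\varepsilon>0$. Cover $\mathcal C$ by finitely many compact convex subsets $\mathcal C_i$, on each of which $g$ oscillates by at most $\varepsilon$. Call $i$ and $j$ separated if $g(\mathcal C_i)$ and $g(\mathcal C_j)$ are disjoint. For such a pair, the continuous functions $\|u-u'\|_{L^2(\Omega_R)}$ on $\mathcal C_i\times\mathcal C_j$ increase to infinity with $R$. By compactness, their minimum $d_R$ also tends to infinity.

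By convexity, there is a unit vector $\phi\in L^2(\Omega_R)$ such that the ranges of $\int\phi u$ on $\mathcal C_i$ and $\mathcal C_j$ are at distance $d_R$. Thresholding $\int\phi\,dY$ halfway between these ranges gives a test whose error probabilities tend to zero uniformly on $\mathcal C_i\cup\mathcal C_j$.

Choose an index $i$ that wins its tests against all indices separated from it, and output a point of $g(\mathcal C_i)$. (If there is no such index, output $0$.) With probability tending to one, uniformly on $\mathcal C$, a given set containing the true $u$ wins all its tests. On this event the chosen index is not separated from that set, so the error is at most $2\varepsilon$. Letting $\varepsilon$ tend to zero slowly with $R$ gives a consistent estimator. Theorem \ref{critical} now gives (a).
\end{proof}

As an example, let $F_0$ have the density $(\sum_j|\lambda_j|^{\beta_j})^{-\gamma}$ for $|\lambda|>1$, with $\beta_j>0$ and $\gamma>\sum_j1/\beta_j$. This is the anisotropic model studied in \cite{SX}. Let $F=F_0$ on $\{|\lambda|\le1\}$, and let
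\[
u_F(\lambda)=a_0(\lambda/|\lambda|)+|\lambda|^{-\delta}a_1(\lambda/|\lambda|)+s_1(\lambda),\qquad|\lambda|>1.
\]
Here $a_0$ and $a_1$ are unknown even functions on the sphere, with prescribed positive bounds on all derivatives. The nuisance $s_1$ is even and satisfies $|\partial^\alpha s_1|\le A_\alpha|\lambda|^{-\delta'-|\alpha|}$ for all $\alpha$, where $\delta'>\delta>0$. This family lies in a class $\mathcal S$ with small $\rho$. It is convex and compact, and $(a_0,a_1)$ depends continuously on $u_F$. By Theorem \ref{convex}, each value $a_0(\omega)$ is estimable on every $D$. Each value $a_1(\omega)$ is estimable if and only if $\delta\le d/2$.

Without convexity, microergodicity is not sufficient, even for a one-parameter family of algebraic spectral densities. Let $d=2$, fix $\beta>0$, and put $e_\theta=(\cos\theta,\sin\theta)$. Consider
\begin{equation}\label{ridge}
f_\theta(\lambda)=\frac{1+h_\theta(\lambda)}{|\lambda|^3},\qquad
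h_\theta(\lambda)=\frac{\beta|\lambda|^{1/4}}{|\lambda|+\langle\lambda,e_\theta\rangle^2},\qquad\theta\in[0,\pi/2].
\end{equation}
The corresponding field is a multiple of L\'evy's Brownian motion plus an independent anisotropic field with unknown direction $\theta$.

\begin{thm}\label{transition}
In the family \eqref{ridge}, $\theta$ is microergodic on every $D$. It is estimable on $D$ if $|D|>8\pi/\beta^2$, and it is not estimable on $D$ if $|D|<8\pi/\beta^2$.
\end{thm}

\begin{proof}
Take $F_0=|\lambda|^{-3}d\lambda$ and $k=1$. For $|\lambda|>1$, the denominator $q_\theta$ of $h_\theta$ satisfies $|\partial^\alpha q_\theta|\le C_\alpha|\lambda|^{-|\alpha|/2}q_\theta$. So $u_\theta=\log(1+h_\theta)$ satisfies (S1) with $\rho=1/2$. Condition (S2) follows from $h_\theta\le\beta|\lambda|^{-3/4}$. The same bound shows that $u_\theta-h_\theta\in L^2(\Omega)$. We may therefore replace the drift in \eqref{wn} by $h_\theta$, without changing any equivalence class.

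Define
\[
\Xi_R(\theta)=\frac v{4\pi^2}\int_{\Omega_R}h_\theta\,dY,\qquad
K_R(\theta,\theta')=\frac v{4\pi^2}\int_{\Omega_R}h_\theta h_{\theta'}\,d\lambda.
\]
When the true parameter is $\theta_0$, the process $\Xi_R$ has mean $K_R(\cdot,\theta_0)$ and covariance $K_R$. For $y>0$, the function $\sqrt{1+y}/(1+y\cos^2\phi)$ is a Poisson kernel in $2\phi$. The convolution rule for Poisson kernels gives
\[
\int_0^\pi\frac{d\phi}{(1+y\cos^2\phi)(1+y\cos^2(\phi-\alpha))}
=\frac{2\pi(2+y)}{\sqrt{1+y}\,(4+4y+y^2\sin^2\alpha)}.
\]
Using polar coordinates, we obtain
\begin{align}
K_R(\theta,\theta')&=\frac{v\beta^2}{2\pi}\int_1^R\frac{dy}{y\,(4+y\sin^2(\theta-\theta'))}+O(1)\notag\\
&=\gamma^2\log\min\big(\sqrt R,\ |\theta-\theta'|^{-1}\big)+O(1),\qquad\gamma^2=\frac{v\beta^2}{4\pi}.\label{logcor}
\end{align}
In particular, $\int_\Omega(h_\theta-h_{\theta'})^2=\infty$ for $\theta\ne\theta'$, so $\theta$ is microergodic by Corollary \ref{pair}. By Theorem \ref{critical}, it remains to show that $\theta$ is estimable at intensity $v$ when $\gamma^2>2$, and not when $\gamma^2<2$.

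Let $\gamma^2>2$. Maximize $\Xi_R$ over a grid of spacing $R^{-1/2}$, and put $L=\log\sqrt R$. At the grid point nearest to $\theta_0$, the value is $\gamma^2L+O_P(\sqrt L)$. At the $O(e^L)$ grid points at distance at least $\varepsilon$ from $\theta_0$, the mean is bounded and the variance is $\gamma^2L+O(1)$. By a union bound, the maximum over those points is at most $(\sqrt2\gamma+o_P(1))L$. Since $\gamma^2>\sqrt2\gamma$, the maximizer is consistent.

Let $\gamma^2<2$, and let $I\subset[0,\pi/2]$ be an interval. Average the laws of $Y$ uniformly over $\theta\in I$. On $\Omega_R$, the likelihood ratio of this mixture to the law with zero drift is the martingale
\[
M_R=\frac1{|I|}\int_I\exp\big\{\Xi_R(\theta)-\tfrac12K_R(\theta,\theta)\big\}\,d\theta.
\]
By \eqref{logcor}, this is a subcritical multiplicative chaos in the sense of Kahane \cite{Kah}. We include the standard argument for its uniform integrability.

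Choose $p\in(0,1)$ with $\gamma^2(1+p)<2$, and let $R=4^J$ with $J\ge2$. Write $\E_*$ for expectation under zero drift. Then
\[
\E_*M_R^{1+p}=\frac1{|I|}\int_I\E_{\theta_0}M_R^p\,d\theta_0.
\]
Fix $\theta_0$, and let $\Xi^0_R=\Xi_R-K_R(\cdot,\theta_0)$. Split $I$ into sets $I_1,\dots,I_J$, where $I_j$ consists of the points with $2^{-j-1}<|\theta-\theta_0|\le2^{-j}$. We assign all more distant points to $I_1$ and all closer points to $I_J$. Let $G_j=\Xi^0_{4^j}(\theta_0)$. Its variance is $V_j=\gamma^2j\log2+O(1)$, and $V_j\ge V_1>0$.

For $\theta\in I_j$, both $K_R(\theta,\theta_0)$ and $\operatorname{Cov}(\Xi_R^0(\theta),G_j)=K_{4^j}(\theta,\theta_0)$ equal $V_j+O(1)$. Therefore
\[
\E_{\theta_0}\big(e^{\Xi_R(\theta)-K_R(\theta,\theta)/2}\,\big|\,G_j\big)\le C\exp\big\{G_j+V_j/2+C|G_j|/V_j\big\}.
\]
The subadditivity of $x^p$ and the conditional Jensen inequality now give
\[
\E_{\theta_0}M_R^p\le C\sum_{j=1}^J2^{-jp}e^{p(1+p)V_j/2}\le C\sum_{j\ge1}2^{-jp\{1-\gamma^2(1+p)/2\}}<\infty.
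\]
Thus $M_R$ converges in $L^1$ to a limit $M_\infty$ with mean one.

The noise in any $\Omega_{R_0}$ contributes to the integrand of $M_R$ a factor that is continuous and positive in $\theta$. Hence $\{M_\infty>0\}$ is a tail event, and it has probability one. So the mixture over every interval $I$ is equivalent to the law with zero drift. A consistent estimator would make the mixtures over two disjoint closed intervals orthogonal. Therefore no consistent estimator exists.
\end{proof}

\end{document}
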